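# A short proof of the ground-state threshold for the biharmonic equation with critical exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu and Zhu proved that the Adams ratio is the threshold for the existence of ground states of $\Delta^2u+\gamma u=f(u)$ in $\mathbb R^4$. We give a short, self-contained proof under fewer hypotheses. It uses no rearrangement, no splitting of minimizing sequences and no strong convergence in $W^{2,2}$. The Adams inequality that it needs is proved by a frequency cutoff. We also determine in which senses of "ground state" the theorem is true.

## 1. Introduction

Let $H=W^{2,2}(\mathbb R^4)$, let $f$ be continuous with $f(0)=0$, and let $F(t)=\int_0^tf$. For $\gamma>0$, a *solution* is a nonzero $u\in H$ such that
$$\Delta^2u+\gamma u=f(u)\quad\text{in }\mathcal D'(\mathbb R^4).$$
The conditions considered in [CLZ] are the following.

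- **(i)** There is $\alpha_0>0$ such that, as $|t|\to\infty$, $|f(t)|e^{-\alpha t^2}$ tends to $0$ if $\alpha>\alpha_0$ and to $\infty$ if $\alpha<\alpha_0$.
- **(ii)** For some $\mu>2$, $0<\mu F(t)\le tf(t)$ for all $t\ne0$.
- **(iii)** $F(t)\le M_0|f(t)|$ for large $|t|$.
- **(iv)** $f(t)=o(t)$ as $t\to0$.
- **(v)** $f\in C^1$, and $f(t)/t$ increases with $|t|$ on each half-line.

Put $\beta=32\pi^2$, $K=\beta/\alpha_0$, $G(t)=F(t)-\gamma t^2/2$, $g=G'$, and
$$T(u)=\|\Delta u\|_2^2,\qquad P(u)=\int G(u),\qquad R(u)=\frac{2\int F(u)}{\|u\|_2^2}.$$
The action is $I=T/2-P$. Both $T$ and $R$ are invariant under dilations $u\mapsto u(\rho\,\cdot)$. For $u\neq0$, the inequality $P(u)\ge0$ means $R(u)\ge\gamma$. The *Adams ratio* is
$$\gamma^*=\sup\{R(u):u\ne0,\ T(u)\le K\}\in(0,\infty].$$
The least-action, Pohozaev and Nehari levels are
$$
\begin{aligned}
e_\gamma&=\inf\{I(u):u\text{ is a solution}\},\\
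p_\gamma&=\inf\{T(u)/2:u\ne0,\ P(u)\ge0\},\\
m_\gamma&=\inf_{\mathcal N}I,\qquad \mathcal N=\Big\{u\ne0:T(u)+\gamma\|u\|_2^2=\int uf(u)\Big\}.
\end{aligned}
$$

**Theorem 1.** *Assume (i) and (ii).*

- **(a)** *If $0<\gamma<\gamma^*$, there is a solution with $I(u)=e_\gamma=p_\gamma<K/2$.*
- **(b)** *If $\gamma>\gamma^*$, then $m_\gamma\le p_\gamma=K/2$, while every solution has $I(u)>K/2$. Thus no solution attains $m_\gamma$ or $p_\gamma$.*
- **(c)** *$\gamma^*=\infty$ if and only if $\limsup_{|t|\to\infty}t^2F(t)e^{-\alpha_0t^2}=\infty$.*
- **(d)** *If (v) also holds, then $m_\gamma=p_\gamma$ for every $\gamma>0$.*

### Relation to the original statement

The main theorem of [CLZ], Theorem 2.2 there, asserts under (i)–(iii) that a ground state exists for $\gamma<\gamma^*$ and that none exists for $\gamma>\gamma^*$. Ground states are defined there by $I(u)=e_\gamma$, and this is identified with attaining $m_\gamma$. Both halves are then proved for $m_\gamma$, using (iv) and (v) as well.

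Theorem 1 contains that result. Under (i) and (ii) alone, it gives existence as defined in [CLZ] and nonexistence in the sense proved there. The remaining readings of the statement are false, as the Appendix shows:

- $e_\gamma$ can be attained for some $\gamma>\gamma^*$, even under (i)–(v).
- Without (v), it can happen that $\gamma<\gamma^*$ and no solution attains $m_\gamma$.
- The "$\lim$" printed in [CLZ] in place of $\limsup$ in (c) is correct only if the limit is assumed to exist.

### Previous work and what is new

The second-order existence theorem in the plane is due to Ibrahim, Masmoudi and Nakanishi [IMN]. See also [IMNS], and [FM] for a recent anisotropic version. Radial solutions of the biharmonic equation, and ground states for a special $f$, were obtained in [CLZ0].

The only proof of the full theorem that I know is that of [CLZ]. It takes eight lemmas. It minimizes on $\mathcal N$, compares with the Pohozaev level, excludes vanishing, excludes dichotomy by cutoffs, and then studies the convergence of $\int F(u_k)$ and $\int u_kf(u_k)$. It quotes the sharp Adams inequalities of Lam–Lu [LL] and Masmoudi–Sani [MS], and needs a concentration-compactness refinement of the former.

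Our proof makes two simplifications.

1. **No global compactness is proved.** We perturb a minimizing sequence for $p_\gamma$ by compactly supported functions. This shows that *any* nonzero weak limit is a solution after dilation, and Pohozaev's identity then restores the constraint. The device comes from Brezis and Lieb's work on second-order systems [BL]. It suits critical growth because it needs only local uniform integrability.
2. **No Adams inequality is quoted.** Section 5 proves the Masmoudi–Sani inequality from the Cauchy–Schwarz and Sobolev inequalities. The proofs in [MS] and [CLYZ] use rearrangements.

Sections 2–4 prove Theorem 1. A reader willing to quote [MS], as [CLZ] does, can skip Section 5. Section 6 gives short proofs of the two other theorems of [CLZ]. Neither it nor the Appendix is needed for Theorem 1.

## 2. Three standard facts

In Sections 2 and 3 we use only the following consequence of (i) and (ii):
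$$F(t)=o(t^2)\ \text{ as }t\to0,\qquad f(t)=O(e^{\alpha t^2})\ \text{ for every }\alpha>\alpha_0.\tag{W}$$

**Lemma 2** ([MS]; proved in Section 5). *If $u\in H$ and $T(u)\le1$, then*
$$\int\frac{e^{\beta u^2}-1}{1+u^2}\le C\|u\|_2^2 .$$

Applying this to $u/\sqrt L$ gives
$$\int(e^{\alpha u^2}-1)\le C_{\alpha,L}\|u\|_2^2\qquad\text{if }T(u)\le L\text{ and }\alpha L<\beta.\tag{1}$$
Any $u\in H$ is a test function plus a function of arbitrarily small norm. Hence $e^{\alpha u^2}-1\in L^1$ for every $\alpha>0$. In particular $F(u)\in L^1$ and $f(u)\in L^2_{\rm loc}$.

**Lemma 3** (Pohozaev). *Every solution has $P(u)=0$. Hence $R(u)=\gamma$ and $I(u)=T(u)/2\ge p_\gamma$.*

*Proof.* By elliptic regularity, $u\in W^{4,2}_{\rm loc}$. Fix $\chi\in C_c^\infty$ equal to $1$ on the unit ball, and let $X(x)=\chi(x/n)x$. Testing $\Delta^2u=g(u)$ with $X\cdot\nabla u$ gives
$$\int\Delta u\Big(\Delta X\cdot\nabla u+2\sum_{i,j}\partial_iX_j\,\partial_{ij}u\Big)-\frac12\int(\operatorname{div}X)|\Delta u|^2=-\int(\operatorname{div}X)\,G(u).$$
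As $n\to\infty$, $DX$ tends boundedly to the identity and $\Delta X=O(1/n)$. The limit is $2T(u)-2T(u)=-4P(u)$. ∎

**Lemma 4** (cf. [Li]). *If $(u_k)$ is bounded in $H$ and $\|u_k\|_4\not\to0$, then a subsequence of translates converges weakly and a.e. to a nonzero function.*

*Proof.* Summing Sobolev's inequality over the unit lattice cubes $Z$ gives
$$\|u_k\|_4^4\le C\|u_k\|_H^2\,\sup_Z\|u_k\|_{L^4(Z)}^2.$$
Translate a nearly maximizing cube to the origin and apply Rellich's theorem. ∎

## 3. The existence argument

**Proposition 5.** *Assume (W) and $L:=2p_\gamma<K$. Then there is a solution $w$ with $T(w)=L$. Hence $I(w)=e_\gamma=p_\gamma$.*

*Proof.* Take $u_k\ne0$ with $P(u_k)\ge0$ and $T(u_k)\to L$. Dilate so that $\|u_k\|_2=1$. Fix $\alpha>\alpha_0$ with $\alpha L<\beta$, and put $\Phi(t)=e^{\alpha t^2}-1$. By (1), $\int\Phi(u_k)\le C$.

*A nonzero limit.* By (W), $|F|\le\varepsilon\Phi+C_\varepsilon t^4$ for every $\varepsilon>0$. Therefore
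$$\gamma/2\le\int F(u_k)\le C\varepsilon+C_\varepsilon\|u_k\|_4^4 .$$
By Lemma 4 we may assume that $u_k\to u\ne0$ weakly and a.e. Then $T(u)\le L$.

*Local perturbations.* Let $\varphi\in C_c^\infty$. The functions $G(u_k+\varphi)-G(u_k)$ vanish outside $\operatorname{supp}\varphi$. They are uniformly integrable, because $G(t+c)=o(\Phi(t))$ as $|t|\to\infty$, uniformly for bounded $c$. By Vitali's theorem,
$$P(u_k+\varphi)-P(u_k)\to P(u+\varphi)-P(u).$$
Suppose that $P(u+\varphi)>P(u)$. Then $P(u_k+\varphi)>0$ for large $k$, so $T(u_k+\varphi)\ge L$. Expanding the square and letting $k\to\infty$ gives
$$2\int\Delta u\,\Delta\varphi+T(\varphi)\ge0.$$
Applying this to $t\varphi$ with $t\downarrow0$, we obtain
$$\int g(u)\varphi>0\quad\Longrightarrow\quad\int\Delta u\,\Delta\varphi\ge0.\tag{2}$$

*The equation.* The function $g(u)$ is not a.e. zero. Otherwise $g$, and hence $G$, would vanish on the essential range of $u$. That range is a nondegenerate interval containing $0$, since $u$ is a nonzero Sobolev function. But $G(t)<0$ for small $t\ne0$.

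Thus some $\varphi$ has $\int g(u)\varphi>0$. If $\int g(u)\psi=0$, then (2) applies to $\varphi+s\psi$ for all real $s$, which forces $\int\Delta u\,\Delta\psi=0$. The two linear functionals in (2) are therefore proportional:
$$\Delta^2u=\lambda g(u),\qquad\lambda\ge0.$$
A nonzero $L^2$ function is not biharmonic, so $\lambda>0$. Then $w=u(\lambda^{-1/4}\,\cdot)$ is a solution with $T(w)=T(u)\le L$. By Lemma 3, every solution has $T\ge L$ and $I=T/2$. ∎

## 4. Proof of Theorem 1

By (ii), $F$ increases with $|t|$ on each half-line, and $s^{2-\mu}R(su)$ is nondecreasing in $s>0$. So for $u\neq0$, the function $s\mapsto R(su)$ increases from $0$ to $\infty$. It is continuous by dominated convergence.

**Proof of (a).** Choose $u$ with $T(u)\le K$ and $R(u)>\gamma$. Then $R(su)=\gamma$ for some $s<1$. Hence $2p_\gamma\le s^2K<K$, and Proposition 5 applies.

**Test functions.** For (b) and (c) we use functions of Moser's type. With $\chi$ as in Lemma 3, let $\psi=-\chi\log(\varepsilon^2+|x|^2)$ and $\ell=\log(1/\varepsilon)$. On the unit ball,
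$$-\Delta\psi=\frac{4|x|^2+8\varepsilon^2}{(\varepsilon^2+|x|^2)^2}.$$
Hence, as $\varepsilon\to0$, we have $T(\psi)=\beta\ell+O(1)$, $\|\psi\|_2=O(1)$, and $\psi\ge2\ell-\log2$ on $B_\varepsilon$. So $z=(K/T(\psi))^{1/2}\psi$ satisfies
$$T(z)=K,\qquad\|z\|_2^2\le C/\ell,\qquad\alpha_0z^2\ge4\ell-C_0\ \text{ on }B_\varepsilon .$$
For large $t$, let $z_t$ be this function with $4\ell-C_0=\alpha_0t^2$. Then $z_t\ge t$ on a ball of volume $ce^{-\alpha_0t^2}$. Therefore
$$R(\sigma z_t)\ge c\,\sigma^{-2}\,t^2e^{-\alpha_0t^2}F(\sigma t)\qquad(\sigma\in\mathbb R\setminus\{0\}).\tag{3}$$

**Proof of (b).** Every $u\ne0$ with $R(u)\ge\gamma>\gamma^*$ has $T(u)>K$, by the definition of $\gamma^*$. So $p_\gamma\ge K/2$, and by Lemma 3 every solution has $I(u)>K/2$.

Fix $\sigma>1$. By (i), the right side of (3) tends to infinity with $t$. Hence $v=\sigma z_t\in C_c^\infty$ has $P(v)\ge0$ for large $t$. By (ii),
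$$0<\int vf(v)-\gamma\|v\|_2^2<\infty .$$
A dilation multiplies this quantity and $P(v)$ by an arbitrary positive factor, and preserves $T(v)$. So some dilate of $v$ lies in $\mathcal N$ and has action at most $T(v)/2$. Thus both $m_\gamma$ and $p_\gamma$ are at most $\sigma^2K/2$. Let $\sigma\downarrow1$.

**Proof of (c).** If the $\limsup$ is infinite, (3) with $\sigma=\pm1$ gives $\gamma^*=\infty$. If it is finite, then $F(t)\le C(e^{\alpha_0t^2}-1)/(1+t^2)$ for all $t$. Lemma 2, applied to $u/\sqrt K$, gives $\gamma^*<\infty$.

**Proof of (d).** Now $vf(v)\in L^1$ for all $v\in H$. The dilation argument in (b) applies to every $v\neq0$ with $P(v)\ge0$, and gives $m_\gamma\le p_\gamma$.

Conversely, (v) gives, for all $s>0$,
$$F(st)-F(t)=\int_1^stf(rt)\,dr\ge\frac{s^2-1}2\,tf(t).$$
Hence
$$I(su)\le I(u)\qquad(u\in\mathcal N,\ s>0).\tag{4}$$
Choose $s$ with $R(su)=\gamma$. Then $I(u)\ge I(su)=T(su)/2\ge p_\gamma$. ∎

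## 5. A Fourier proof of Lemma 2

The frequency splitting is in the spirit of Brezis–Gallouet [BG]. The final level-set estimate is modelled on the Adams–Garsia lemma [A].

Dilate so that $\|u\|_2=1$. We use the unitary Fourier transform. Polar coordinates give
$$\frac{\beta}{(2\pi)^4}\int h(|\xi|^4)\,d\xi=\int_0^\infty h(y)\,dy.\tag{5}$$
For $s\ge1$ put $Y_s=e^s/s$, which increases with $s$, and define
$$A(s)=\frac{\sqrt\beta}{(2\pi)^2}\int_{|\xi|^4\le Y_s}|\hat u|,\qquad b(s)=\int_{|\xi|^4>Y_s}|\xi|^4|\hat u|^2,\qquad D(s)=s+4-A(s)^2 .$$

*Low frequencies.* Cauchy–Schwarz with the weight $|\xi|^4+1/s$, together with (5), gives
$$A(s)^2\le\log(1+e^s)\,\big(1-b(s)+1/s\big)\le s-sb(s)+3.$$
Thus $D(s)\ge1+sb(s)$ and $A(s)^2\le4s$.

*High frequencies.* Let $w$ be the part of $\sqrt\beta\,u$ with frequencies $|\xi|^4>Y_s$. By Sobolev's inequality,
$$\|w\|_4^4\le C\|\nabla w\|_2^4\le C\|w\|_2^2\|\Delta w\|_2^2\le Cb(s)^2/Y_s.$$
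At points where $\beta u^2>s+4$ we have
$$|w|\ge\sqrt{s+4}-A(s)\ge \frac{D(s)}{2\sqrt{s+4}}.$$
Chebyshev's inequality therefore gives
$$Y_s\,\big|\{\beta u^2>s+4\}\big|\le Cs^2b(s)^2D(s)^{-4}\le CD(s)^{-2}.$$
For all $y\ge0$ we have $\frac{e^y-1}{1+y}\le Cy+C\int_1^\infty Y_s\mathbf 1_{\{y>s+4\}}\,ds$. So it remains to bound $\int_1^\infty D(s)^{-2}ds$.

*Level sets of $D$.* Let $\lambda\ge1$. Suppose that $2\lambda\le r<s$ and $D(r),D(s)\le\lambda$, and put $d=s-r$. Then $b(r)\le\lambda/r\le1/2$ and $A(r)^2b(r)\le4\lambda$. By Cauchy–Schwarz and (5),
$$A(s)-A(r)\le\sqrt{b(r)\log(Y_s/Y_r)}\le\sqrt{b(r)\,d}.$$
Consequently
$$d=D(s)-D(r)+A(s)^2-A(r)^2\le\lambda+4\sqrt{\lambda d}+d/2,$$
so $d\le68\lambda$. Hence $|\{D\le\lambda\}|\le70\lambda$. Since $D\ge1$,
$$\int_1^\infty D^{-2}\,ds=\int_1^\infty2\lambda^{-3}\,|\{D\le\lambda\}|\,d\lambda\le140.\qquad∎$$

This completes the proof of Theorem 1.

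## 6. Degenerate potentials

Here we recover Theorems 2.4 and 2.6 of [CLZ]. Let $V\ge0$, with $V\ge c_0>0$ outside a ball $B$. Put $\|u\|_V^2=T(u)+\int Vu^2$. Since $\int_Bu^2\le C\|u\|_4^2\le C\|u\|_2\|\Delta u\|_2$, we have $\|u\|_2\le C\|u\|_V$.

**Theorem 6.** $\displaystyle\sup_{\|u\|_V\le1}\int(e^{\beta u^2}-1)<\infty$.

*Proof.* For a positive constant $V$ this is the inequality of [LL], and we reduce to that case. We may assume that $V=c_0\mathbf 1_{B^c}$ and $u\ne0$. Put $z=c_0(\Delta^2+c_0)^{-1}u$ and $w=u-z$, so that $\Delta^2z=c_0w$. Then
$$T(u)=T(w)+T(z)+2c_0\|w\|_2^2,\qquad\int Vu^2\ge\tfrac12\int Vz^2-c_0\|w\|_2^2.$$
With $\theta=T(w)+\frac{c_0}2\|w\|_2^2$, it follows that
$$1-\theta\ge\tfrac{c_0}2\|w\|_2^2+\tfrac12\|z\|_V^2\ge c\|z\|_{W^{4,2}}^2\ge c\|z\|_\infty^2 .$$
Hence $u^2\le w^2/\theta+z^2/(1-\theta)\le w^2/\theta+C$. On $\{|u|\ge1\}$, which has bounded measure, apply the case $V\equiv c_0/2$ to $w/\sqrt\theta$. Elsewhere the integrand is at most $Cu^2$. ∎

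Define $I_V$, $\mathcal N_V$ and $m_V$ as before, with $V(x)$ in place of $\gamma$.

**Theorem 7.** *Assume (i)–(v). Let $V$ be continuous and nonconstant, with $0\le V\le V_\infty=\lim_{|x|\to\infty}V(x)<\gamma^*$. Then $\Delta^2u+Vu=f(u)$ has a solution with $I_V(u)=m_V$. It has least action among all solutions.*

*Proof.* We follow Rabinowitz's comparison argument [R]. For $\alpha>\alpha_0$ we have $tf(t)\le\varepsilon t^2+C_\varepsilon|t|^3(e^{\alpha t^2}-1)$. By Hölder's inequality and (1), for each $L<K$ there is $q>2$ such that
$$\int uf(u)\le\varepsilon\|u\|_2^2+C_\varepsilon\|u\|_q^3\qquad\text{if }\|u\|_V^2\le L.\tag{6}$$
By (6) and (ii), the $C^1$ functional $I_V$ has a mountain-pass level $c_V>0$.

Let $w$ be the solution of Theorem 1(a) for $\gamma=V_\infty$, translated so that $\int(V_\infty-V)w^2>0$. Inequality (4) holds for both $I$ and $I_V$, so
$$c_V\le m_V\le\max_{s>0}I_V(sw)<I(w)=e_{V_\infty}<K/2 .$$
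Take a Palais–Smale sequence $(u_k)$ at level $c_V$. It is bounded by (ii), and $\int u_kf(u_k)=\|u_k\|_V^2+o(1)$.

Suppose that $\|u_k\|_4\to0$. By (ii) and (iii), $F\le\varepsilon(t^2+tf(t))+C_\varepsilon t^4$. So $\int F(u_k)\to0$ and $\|u_k\|_V^2\to2c_V<K$. Interpolation gives $\|u_k\|_q\to0$, and (6) then forces $c_V=0$, a contradiction.

By Lemma 4 we may assume that $u_k(\cdot+y_k)\to u\ne0$ weakly and a.e., where either $y_k\equiv0$ or $|y_k|\to\infty$. The bound on $\int u_kf(u_k)$ makes $f(u_k(\cdot+y_k))$ locally uniformly integrable. So $u$ solves the equation with potential $V$ in the first case and $V_\infty$ in the second. By Fatou's lemma, its action $\int(\frac12uf(u)-F(u))$ is at most $c_V$.

Since $c_V<e_{V_\infty}$, the second case is impossible. Thus $I_V(u)\le m_V$. All solutions lie in $\mathcal N_V$, so the theorem follows. ∎

## Appendix. The other readings of the theorem are false

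### A. The $\limsup$ in (c) is needed

Let $f(t)=t^3e^{t^2+t\sin t}$. For $t\ge0$, the derivative of the exponent lies between $t+\sin t$ and $3t+1$. Hence (i)–(v) hold with $\alpha_0=1$, and $cf(t)/t\le F(t)\le tf(t)$ for large $t$. So $t^2F(t)e^{-t^2}$ has upper limit $\infty$ and lower limit $0$, while $\gamma^*=\infty$ by (c).

### B. Without (v), no solution need attain $m_\gamma$

Let $f_0(t)=t^3e^{t^2}$, with primitive $F_0$, and fix $\gamma$. Obtain $f$ by adding to $f_0$ a nonnegative continuous spike near $t=a>0$. Make it so tall that $\int a\chi f(a\chi)>T(a\chi)+\gamma\|a\chi\|_2^2$, and so thin that $F\le\frac43F_0$.

Then (i)–(iv) hold with $\mu=3$, and $\gamma^*=\infty$. Some $sa\chi$ with $0<s<1$ lies in $\mathcal N$, so $m_\gamma\le Ca^2$. On the other hand, $e_\gamma=p_\gamma$ is at least the Pohozaev level of $\frac43f_0$. That level is positive by (a) and independent of $a$. Thus $m_\gamma<e_\gamma$ for small $a$.

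### C. The least action can be attained above the threshold

The possibility of solutions with supercritical energy is mentioned, for the planar problem, in [IMNS].

**Proposition 8.** *There are $f$ satisfying (i)–(v) and $\gamma>\gamma^*$ for which $e_\gamma$ is attained.*

*Construction.* Apply Proposition 5 to $f(t)=t^3$ and $\gamma=1$, with $\alpha_0$ small. It gives a solution $Q\in W^{4,2}\subset L^\infty$ of $\Delta^2Q+Q=Q^3$. By minimality and homogeneity,
$$\tfrac12\|u\|_4^4\le T(u)\|u\|_2^2/T(Q)\qquad(u\in H).$$
Put $\gamma=1.05\,\beta/T(Q)$, $Q_\gamma=\sqrt\gamma\,Q(\gamma^{1/4}\,\cdot)$ and $N=1+\|Q_\gamma\|_\infty$. Let $f$ be odd, with
$$f(t)=t^3+\eta\,(t-N)_+^3\,e^{t^2-t^{3/2}}\qquad(t\ge0).$$
Since $f(t)/t^3$ is nondecreasing for $t>0$, conditions (i), (ii), (iv) and (v) hold with $\alpha_0=1$ and $\mu=4$.

Let $\kappa(t)=2t-1.6\sqrt t$. From $f'/f=2t-1.5\sqrt t+o(1)$ we get $(f/\kappa-F)'\to\infty$. Hence
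$$F(t)\le f(t)/\kappa(t)\quad\text{for large }t,\tag{7}$$
which gives (iii). By Lemma 2, $\gamma^*\le\beta/T(Q)+C\eta$. Fix $\eta>0$ so small that $\gamma^*<\gamma$. The function $Q_\gamma$ is a solution, and $T(Q_\gamma)=1.05\,\beta$.

**Claim.** *Solutions with $T(u)\le1.05\,\beta$ have $\|u\|_2\ge c>0$.*

*The Claim implies the proposition.* Take solutions $u_k$ with $I(u_k)\to e_\gamma$ and $T(u_k)\le1.05\,\beta$. By Lemma 3 and (ii),
$$2\gamma\|u_k\|_2^2=4\int F(u_k)\le\int u_kf(u_k)=T(u_k)+\gamma\|u_k\|_2^2 .$$
So $\|u_k\|_H$ and $\int u_kf(u_k)$ are bounded, and $\int F(u_k)\ge c$ by the Claim. Since $F\le\varepsilon tf(t)+C_\varepsilon t^4$, Lemma 4 gives a nonzero weak limit $u$ of translates. It is a solution by Vitali's theorem, and $I(u)=T(u)/2\le e_\gamma$.

*Proof of the Claim.* Suppose that $\|u\|_2\to0$ along a sequence of such solutions; we omit the index. Eventually $\int uf(u)\le1.1\,\beta$. Since $|f(t)|\le\varepsilon tf(t)+C_\varepsilon t^2$,
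$$\tau:=\beta/\|f(u)\|_1\to\infty .$$
The probability measure $d\nu=(\tau/\beta)|f(u)|\,dy$ satisfies $\int|u|\,d\nu\le1.1\,\tau$.

Let $\Gamma$ be the kernel of $(\Delta^2+\gamma)^{-1}$. By Plancherel's theorem and (5), $\nabla\Gamma\in L^2$ and $\gamma\|\Gamma\|_2^2=1/\beta$. Its symbol differs from $(1+|\xi|^2)^{-2}$ by an integrable function. The standard asymptotics of the Bessel kernel therefore give $\beta\Gamma=\Lambda+O(1)$, where $\Lambda(x)=\log^+(|x|^{-4})$.

Since $f(u)\in L^1\cap L^2$, the function $u=\Gamma*f(u)$ is bounded and continuous. Also $\|u\|_3=O(1/\tau)$, and
$$\tau u(x)=\int\Lambda(x-y)\operatorname{sgn}u(y)\,d\nu(y)+O(1).\tag{8}$$

*Step 1: an upper bound for $\|u\|_2$.* As in Brezis–Merle [BM], multiply (8) by $\theta=1-1/\tau$ and use Jensen's inequality:
$$e^{(\tau-1)|u(x)|}\le C+C\int_{|x-y|<1}|x-y|^{-4\theta}\,d\nu(y).$$
Hence $\int_{\{|u|\ge1\}}e^{(\tau-1)|u|}\le C\tau$.

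Put $S=\tau+0.9\sqrt\tau$. For $1\le t\le S$ we have $t-\sqrt t\le\tau-0.1\sqrt\tau$, so
$$f(t)+F(t)\le C\tau^4e^{-0.1\sqrt\tau}e^{(\tau-1)t}.$$
For $0\le t\le1$ we have $f+F\le2t^3$. Therefore
$$\int_{\{|u|\le S\}}\big(|f(u)|+F(u)\big)=O(\tau^{-3}),\qquad\nu\{|u|\le S\}=O(\tau^{-2}).\tag{9}$$
Now $\kappa(S)=2\tau+0.2\sqrt\tau+O(1)$. So Lemma 3, (7) and (9) give
$$\gamma\|u\|_2^2=2\int F(u)\le\frac{2\beta}{\tau\kappa(S)}+O(\tau^{-3})=\frac\beta{\tau^2}\Big(1-\frac{0.1}{\sqrt\tau}+O(\tau^{-1})\Big).\tag{10}$$

*Step 2: $\nu$ concentrates at one point.* Let $E_x=\{y:|x-y|<1/\tau,\ u(x)u(y)>0\}$. By (8),
$$\tau|u(x)|\le\int_{E_x}\Lambda(x-y)\,d\nu(y)+O(\log\tau).$$
Where $\Lambda(x-y)>1.1\,u(y)^2$, the density of $\nu$ is at most $C\tau e^{u(y)^2}\le C\tau|x-y|^{-4/1.1}$. That part of $E_x$ contributes $o(\tau)$. So, uniformly in $x$,
$$\tau|u(x)|\le1.1\int_{E_x}u^2\,d\nu+o(\tau).\tag{11}$$

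Let $J=\int u^2d\nu$ and $M=\|u\|_\infty$. By (11), $\tau M\le1.1J+o(\tau)$. By (9) and the bound $\int|u|\,d\nu\le1.1\,\tau$, we have $\int(|u|-\tau)_+d\nu\le(0.1+o(1))\tau$. Integrating $u^2\le\tau|u|+M(|u|-\tau)_+$ gives
$$J\le1.1\,\tau^2+(0.11+o(1))J+o(\tau).$$
So eventually $J\le1.3\,\tau^2$.

If $|u(x)|>S$, then (11) gives $\int_{E_x}u^2d\nu\ge0.9\,\tau^2>J/2$. Any two such sets $E_x$ therefore intersect. After a translation and a change of sign, $\{|u|>S\}$ lies in $B_{2/\tau}$ and $u$ is positive on it.

*Step 3: the contradiction.* By Minkowski's inequality and (9),
$$\Big\|\frac\tau\beta u-\Gamma\Big\|_2\le\frac2\tau\|\nabla\Gamma\|_2+2\|\Gamma\|_2\,\nu\{|u|\le S\}=O(\tau^{-1}).$$
Thus $\gamma\|u\|_2^2=\beta\tau^{-2}(1+O(\tau^{-1}))$, which contradicts (10). ∎

## References

- **[A]** D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988), 385–398.
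- **[BG]** H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.
- **[BL]** H. Brezis, E. H. Lieb, *Minimum action solutions of some vector field equations*, Comm. Math. Phys. 96 (1984), 97–113.
- **[BM]** H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991), 1223–1253.
- **[CLYZ]** L. Chen, G. Lu, Q. Yang, M. Zhu, *Sharp critical and subcritical trace Trudinger–Moser and Adams inequalities on the upper half spaces*, arXiv:2108.04768.
- **[CLZ0]** L. Chen, G. Lu, M. Zhu, *Ground states of bi-harmonic equations with critical exponential growth involving constant and trapping potentials*, arXiv:1909.01952.
- **[CLZ]** L. Chen, G. Lu, M. Zhu, *Existence and non-existence of ground states of bi-harmonic equations involving constant and degenerate Rabinowitz potentials*, arXiv:2108.06301.
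- **[FM]** G. M. Figueiredo, D. K. Mahanta, *Best constants for anisotropic Moser–Trudinger inequalities with the exact growth condition and their applications*, arXiv:2610.12260.
- **[IMN]** S. Ibrahim, N. Masmoudi, K. Nakanishi, *Trudinger–Moser inequality on the whole plane with the exact growth condition*, arXiv:1110.1712.
- **[IMNS]** S. Ibrahim, N. Masmoudi, K. Nakanishi, F. Sani, *Sharp threshold nonlinearity for maximizing the Trudinger–Moser inequalities*, arXiv:1902.00958.
- **[LL]** N. Lam, G. Lu, *A new approach to sharp Moser–Trudinger and Adams type inequalities: a rearrangement-free argument*, J. Differential Equations 255 (2013), 298–325.
- **[Li]** P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.
- **[MS]** N. Masmoudi, F. Sani, *Adams' inequality with the exact growth condition in $\mathbb R^4$*, Comm. Pure Appl. Math. 67 (2014), 1307–1335.
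- **[R]** P. H. Rabinowitz, *On a class of nonlinear Schrödinger equations*, Z. Angew. Math. Phys. 43 (1992), 270–291.
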